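\documentclass[12pt,fleqn]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\textbf{Selfadjointness and Diagonalization\\
of the Elliptic Ruijsenaars Operators\\
on Theta Functions of Positive Level}}

\vspace{18pt}
\underline{ABSTRACT}
\end{center}

Komori proved that the elliptic Ruijsenaars operators of an affine root system
preserve the span of the characters of level $k$ when the step $\kappa$ and the
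weighted dual Coxeter number $h_g$ satisfy $k\kappa+h_g=0$. He left open whether
they are selfadjoint or diagonalizable there. We extend the invariance, up to a
Gaussian factor, to $k\kappa+h_g\in\Z+\tau\Z$. For $k\kappa+h_g=1$, every affine
root system and every level, we prove selfadjointness on an open set of real
parameters and diagonalizability for generic complex parameters. Under Komori's
condition both properties hold at all levels for seven of the nine
non-simply-laced families. In type $A^{(1)}_l$ his condition allows
selfadjointness on an open set if and only if $\gcd(k,l+1)\leq2$.

\section{Introduction}

Ruijsenaars \cite{Ruij} found commuting difference operators with theta function
coefficients which deform the Macdonald operators. They preserve a space of
affine characters in type $A^{(1)}_l$ by \cite{Has}, and in type $C^{(1)}_2$ by
\cite{HIK}. Building on \cite{KH}, Komori constructed such operators for every
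affine root system. His main theorem \cite[Theorem 7.5]{Kom} says, in our
notation, that they preserve the Weyl group invariant theta functions of level
$k$ when the number
\begin{equation}
  \omega:=k\kappa+h_g
\end{equation}
is zero. Here $\kappa$ is the step and $h_g$ is the dual Coxeter number weighted
by the couplings $g$. In his concluding remarks he raised two problems: whether
the operators are selfadjoint for some inner product on this space, and whether
they can be diagonalized.

In rank one an invariant inner product is due to Sklyanin \cite{Skl}; see also
\cite{Ros}. Kikuchi \cite{Kik} diagonalized a system of type $C^{(1)}_2$ at level
one, and the Bethe ansatz was applied to type $A$ in \cite{HK}. More is known on
other function spaces. Eigenfunctions on the torus are constructed in
\cite{LNS}. Van Diejen and G\"orbe \cite{DG1,DG2} diagonalized elliptic operators
of types $A$ and $BC$ on finite lattices, and the trigonometric lattice models
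for all reduced root systems are treated in \cite{DE}. Rains \cite{Rains}
developed the underlying elliptic double affine Hecke algebras. We know of no
earlier solution of either problem for arbitrary level in higher rank.

In this paper we extend Komori's theorem to all $\omega\in\Z+\tau\Z$ and use the
extension to attack both problems. For $\omega=1$ both have a positive answer for
every affine root system and every level: selfadjointness holds on an open set
of real parameters, and diagonalizability holds generically. For $\omega=0$ the
relevant invariant is an integer $d$, which equals $\gcd(k,h)$ in the simply
laced types, $h$ being the Coxeter number. Both answers are positive if $d=1$,
and also if $d=2$ and the type is not $E^{(1)}_6$. In type $A^{(1)}_l$
selfadjointness fails for every $d\geq3$. We use the $R$-matrices of
\cite[Theorem 5.1]{Kom}, with one coupling for each root length. The additional
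couplings available in some classical types are not considered.

The plan is the following. Section 2 fixes the notation and section 3 recalls
the operators. In section 4 we compute their formal transposes. In section 5 we
prove the extended invariance. In section 6 we compare the theta functions with
functions on a finite set and obtain a simple joint spectrum. In section 7 we
treat the remaining types, and also $\omega=2$, by means of asymptotically
invariant inner products. Section 8 contains the main theorem
(Theorem \ref{thm:main}), and the last section says what remains open.

As an illustration, take the type $A^{(1)}_{h-1}$, realized on
$x_1+\dots+x_h=0$. The first operator is
\begin{equation}
  (Df)(x)=\sum_{j=1}^h\prod_{i\neq j}
  \frac{\vartheta_1(x_j-x_i+g)}{\vartheta_1(x_j-x_i)}\,
  f\Bigl(x+\kappa\epsilon_j-\frac{\kappa}{h}\sum_i\epsilon_i\Bigr).
\end{equation}
Let $\tau$ be imaginary. If $k\kappa+hg=1$ and $\kappa,g>0$, the commuting family
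is selfadjoint on the characters of level $k$ and its joint spectrum is simple.
If $k\kappa+hg=0$ and $\gcd(k,h)=1$, it is generically diagonalizable and every
joint eigenvalue has multiplicity $h$. If $k\kappa+hg=0$ and $\gcd(k,h)\geq3$, it
is selfadjoint at most for a discrete set of real or imaginary steps.

\section{Affine Root Systems}

Our conventions are those of \cite{Kac}. Fix an affine root system of type
$X^{(r)}_N$, with simple roots $\alpha_0,\dots,\alpha_l$, dual labels $a_i^\vee$,
null root $\delta$ and set of real roots $\Delta$. The types $A_l^{(1)}$,
$D_l^{(1)}$, $E_l^{(1)}$ are called simply laced. Let $\Phi$ be the finite root
system with basis $\alpha_1,\dots,\alpha_l$. Its real span $V$ is identified with
its dual by the normalized form $(\cdot,\cdot)$, which is extended bilinearly to
$V_\C$. We write $W$, $Q$, $Q^\vee$, $P$ and $\Lambda_i$ for the Weyl group, the
root, coroot and weight lattices and the fundamental weights of $\Phi$.

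Write $\beta=\bar\beta+j_\beta\delta$ for $\beta\in\Delta$. The set $\bar\Delta$
of the gradients $\bar\beta$ is $\Phi$, except in type $A^{(2)}_{2l}$, where
$\Phi=C_l$ and $\bar\Delta=BC_l$. Put $\gamma_\alpha=r$ for long roots and
$\gamma_\alpha=1$ otherwise, and $\gamma_i=\gamma_{\alpha_i}$. The real roots
with gradient $\alpha$ are $\alpha+(o_\alpha+\gamma_\alpha\Z)\delta$, where
$o_\alpha=\frac12$ for the short roots of $BC_l$ and $o_\alpha=0$ otherwise. Let
$\theta\in\Phi$ be the highest root if $r=1$ or the type is $A^{(2)}_{2l}$, and
the highest short root otherwise. Then $\gamma_0=1$ and
\begin{equation}
  \alpha_0=-\theta^\vee+\tfrac12(\theta^\vee,\theta^\vee)\delta .
\end{equation}
Let $M$ be the lattice spanned by $W\theta^\vee$, and let
$\widehat M=\{\lambda\in V\mid(\lambda,\alpha)\in\gamma_\alpha\Z
\text{ for }\alpha\in\bar\Delta\}$. The latter has the basis
$\lambda_1,\dots,\lambda_l$ with $(\lambda_i,\alpha_j)=\gamma_j\delta_{ij}$. For
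$\alpha\in\bar\Delta$ we have
\begin{equation}\label{lattices}
  M\subset Q^\vee,\quad M\subset\widehat M\subset P,\quad
  \gamma_\alpha\alpha^\vee\in\sum_{i=1}^l\Z\gamma_i\alpha_i^\vee\subset M,\quad
  \gamma_\alpha(\alpha^\vee,\alpha^\vee)\in2\Z .
\end{equation}

Fix $\kappa\neq0$. The extended affine Weyl group
$\widehat W=W\ltimes\widehat M$ acts on the field $\mathcal M$ of meromorphic
functions on $V_\C$, with $\nu\in\widehat M$ acting by
$(T_\nu f)(x)=f(x+\kappa\nu)$. Distinct elements of $\widehat W$ are linearly
independent over $\mathcal M$. We regard $\beta\in\Delta$ as the function
$\beta(x)=(\bar\beta,x)+j_\beta\kappa$. Its reflection is $r_\beta$, and
$r_i=r_{\alpha_i}$; thus $r_0=r_\theta T_{\theta^\vee}$. The image of
$w\in\widehat W$ in $W$ is $\bar w$. A reduced expression
$w=r_{i_1}\cdots r_{i_\ell}\pi$, with $\pi$ of length zero, enumerates
$\Delta_w=\Delta_+\cap-w\Delta_+$ as
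$\beta^s=r_{i_1}\cdots r_{i_{s-1}}\alpha_{i_s}$. For dominant
$\lambda\in\widehat M$ and $w\in W$,
\begin{equation}\label{lengths}
  \Delta_{T_\lambda}=\{\beta\in\Delta\mid0\leq j_\beta<(\lambda,\bar\beta)\},
  \qquad \ell(T_\lambda w)=\ell(T_\lambda)+\ell(w).
\end{equation}
We put $\lambda^*=-w_0\lambda$, where $w_0$ is the longest element of $W$.

The couplings $g_\beta=g_{\bar\beta}\in\C$ depend only on the length of $\beta$.
With $g_i=g_{\alpha_i}$, set
\begin{equation}
  \rho_g=\sum_{i=1}^lg_i\Lambda_i,\qquad
  h_g=(\rho_g,\theta)+g_0=\sum_{i=0}^la_i^\vee g_i .
\end{equation}
Let $\widehat W$ act on $V_\C$ by $w\cdot\eta=w\eta$ for $w\in W$ and
$T_\nu\cdot\eta=\eta-h_g\nu$. Then
\begin{equation}\label{dot}
  r_i\cdot\rho_g=\rho_g-g_i\bar\alpha_i\quad(0\leq i\leq l),\qquad
  \pi\cdot\rho_g=\rho_g\quad(\ell(\pi)=0).
\end{equation}
The first equations are immediate. They determine $\rho_g$ and are permuted by
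$\pi$, which gives the second. By induction
$w\cdot\rho_g=\rho_g-\sum_{\beta\in\Delta_w}g_\beta\bar\beta$. Taking
$w=T_\lambda$ and using the symmetry under $W$, we recover
\cite[Proposition 7.7]{Kom}:
\begin{equation}\label{rootsum}
  \sum_{0\leq j_\beta<(\nu,\bar\beta)}g_\beta\bar\beta=h_g\nu
  \qquad(\nu\in\widehat M).
\end{equation}

\section{Elliptic $R$-matrices}

Let $\operatorname{Im}\tau>0$ and $\e(z)=e^{2\pi\ii z}$. The facts on Jacobi's
theta functions that we use are in the Appendix. For $\beta\in\Delta$, with
$\gamma=\gamma_\beta$, define
\begin{gather}
  H_\beta(u)=
  \frac{\vartheta_1(\gamma g_\beta;\gamma\tau)\,
        \vartheta_1(\beta(x)+\gamma u;\gamma\tau)}
       {\vartheta_1(\gamma u;\gamma\tau)\,\vartheta_1(\beta(x);\gamma\tau)},
  \qquad
  c_\beta=\frac{\vartheta_1(\beta(x)+\gamma g_\beta;\gamma\tau)}
               {\vartheta_1(\beta(x);\gamma\tau)},\\
  R_\beta(\xi)=c_\beta-H_\beta\bigl((\xi,\bar\beta^\vee)\bigr)r_\beta,\qquad
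  G_w(\xi)=R_{\beta^1}(\xi)\cdots R_{\beta^\ell}(\xi)\,w,\\
  C_\nu=\prod_{0\leq j_\beta<(\nu,\bar\beta)}c_\beta\qquad(\nu\in\widehat M).
\end{gather}
Unless stated otherwise $g$ is \emph{regular}, that is,
$\gamma_\alpha(\rho_g,\alpha^\vee)\notin\Z+\gamma_\alpha\tau\Z$ for all
$\alpha\in\bar\Delta$. Then $R_\beta(\xi)$ is defined for $\xi\in W\rho_g$. In
\cite{Kom} the couplings are $g_\beta/\tau$, the step is $-\kappa/\tau$, and the
operator $Y_\lambda$ below is written $\hat Y^{-\lambda}$.

\begin{thm}[{\cite[Theorems 3.2, 3.4, 5.1, 5.4, 6.1, 6.7]{Kom}}]\label{thm:K}
The operator $G_w(\xi)$ is independent of the reduced expression of $w$. For
dominant $\lambda\in\widehat M$ the operators $Y_\lambda=G_{T_\lambda}(-\rho_g)$
preserve $\mathcal M^W$. They act there as $W$-invariant difference operators
\begin{equation}
  D_\lambda=\sum_{\nu\in\lambda+M}A^\lambda_\nu\,T_\nu,\qquad
  D_\lambda D_\mu=D_{\lambda+\mu}.
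\end{equation}
One has $A^\lambda_\lambda=C_\lambda$, and $A^\lambda_\mu=0$ for dominant
$\mu\neq\lambda$ with $\ell(T_\mu)\geq\ell(T_\lambda)$. If $\lambda$ is
minuscule, then $D_\lambda=\sum_{\nu\in W\lambda}C_\nu T_\nu$.
\end{thm}

The coefficient $A^\lambda_\nu$ is obtained by expanding $Y_\lambda$ and adding
the coefficients of $T_\nu w$, $w\in W$. So it is a polynomial with integer
coefficients in functions $c_\beta$ and $H_\beta(u)$. From the definition,
$G_\pi=\pi$ for $\ell(\pi)=0$, and
\begin{equation}\label{cocycle}
  G_{r_i}(\xi)=c_{\alpha_i}r_i-H_{\alpha_i}\bigl((\xi,\bar\alpha_i^\vee)\bigr),
  \qquad G_{ww'}(\xi)=G_w(\xi)\,G_{w'}(\bar w^{-1}\xi)
\end{equation}
whenever $\ell(ww')=\ell(w)+\ell(w')$.

We say that $\varphi\in\mathcal M$ has \emph{multiplier} $\eta$ if it is periodic
under $Q^\vee+\widehat M$ and $\varphi(x+\tau b)=\e(-(b,\eta))\varphi(x)$ for
$b\in\widehat M$. By \eqref{quasi}, $H_\beta(u)$ has multiplier $u\bar\beta$ and
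$c_\beta$ has multiplier $g_\beta\bar\beta$.

\begin{lm}\label{lm:mult}
The coefficient $A^\lambda_\nu$ has multiplier $h_g\nu$.
\end{lm}
\begin{proof}
Say that a term $\varphi w$ sends $\eta$ to $\eta'$ if $\varphi$ has multiplier
$\eta'-w\cdot\eta$. This notion is compatible with composition. By \eqref{dot},
both terms of $G_{r_i}(\xi)$ send $\rho_g+\bar r_i\xi$ to $\rho_g+\xi$, and $\pi$
sends $\rho_g+\bar\pi^{-1}\xi$ to $\rho_g+\xi$. By \eqref{cocycle}, every term of
$Y_\lambda$ sends $0$ to $0$. Finally $T_\nu w\cdot0=-h_g\nu$ for $w\in W$.
\end{proof}

\section{Transposes of the Difference Operators}

We adapt Cherednik's argument for the Macdonald weight \cite{Cher}; formal
adjoints in the elliptic setting are also studied in \cite{Rains}. Consider the
formal products
\begin{equation}
  \Pi_+=\prod_{\beta\in\Delta_+}c_\beta^{-1},\qquad
  \Pi=\prod_{j_\beta\geq0}c_\beta^{-1}=\Pi_+/C_-,\qquad
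  C_-=\prod_{\alpha\in\Phi_+}c_{-\alpha}.
\end{equation}
The ratios $w(\Pi_+)/\Pi_+$ and $w(\Pi)/\Pi$ are finite products. Hence
conjugation by $\Pi_+$ or $\Pi$ is a well-defined automorphism of
$\mathcal M\rtimes\widehat W$. The product $\Pi$ is $W$-invariant, and
\begin{equation}\label{J}
  J_\nu(x):=\frac{T_\nu(\Pi)}{\Pi}=\frac{C_\nu(x)}{C_{-\nu}(x+\kappa\nu)},\qquad
  J_{\mu+\nu}(x)=J_\mu(x)J_\nu(x+\kappa\mu).
\end{equation}

\begin{prop}\label{prop:transpose}
We have $A^\lambda_\nu(x)=J_\nu(x)\,A^{\lambda^*}_{-\nu}(x+\kappa\nu)$.
\end{prop}
\begin{proof}
Let $X\mapsto X^t$ be the anti-automorphism which fixes $\mathcal M$ and inverts
the elements of $\widehat W$, and put $X^\sharp=\Pi_+^{-1}X^t\Pi_+$. Then
$\pi^\sharp=\pi^{-1}$ and $r_i^\sharp=(c_{\alpha_i}/c_{-\alpha_i})r_i$, so
$G_{r_i}(\xi)$ is fixed by $\sharp$. Induction with \eqref{cocycle} gives
$G_w(\xi)^\sharp=G_{w^{-1}}(-\bar w^{-1}\xi)$. In particular
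$Y_\lambda^\sharp=G_{T_{-\lambda}}(\rho_g)$.

Put $F=G_{w_0}(-\rho_g)$ and $\Sigma=\sum_{w\in W}w$. For $i\neq0$ we have
$G_{r_i}(-\rho_g)=(1+r_i)c_{-\alpha_i}$, and $w_0$ has a reduced expression
beginning with $r_i$. So $r_iF=F$. The coefficient of $w_0$ in $F$ is
$\prod_{\alpha\in\Phi_+}c_\alpha$, and therefore $F=\Sigma\,C_-$.

The lengths add on both sides of $T_{\lambda^*}w_0=w_0T_{-\lambda}$, by
\eqref{lengths}. Since $w_0\rho_g=-\rho_g$, it follows that
$Y_{\lambda^*}F=FY_\lambda^\sharp$. Hence
\begin{equation}
  D_{\lambda^*}\Sigma=Y_{\lambda^*}\Sigma=\Sigma\,\Pi^{-1}Y_\lambda^t\Pi
  =\Pi^{-1}(Y_\lambda\Sigma)^t\Pi=\Pi^{-1}(\Sigma D_\lambda)^t\Pi
  =\Pi^{-1}D_\lambda^t\Pi\,\Sigma .
\end{equation}
Thus $D_{\lambda^*}=\Pi^{-1}D_\lambda^t\Pi$, and we compare the coefficients.
\end{proof}

\section{Action on Theta Functions of Level $k$}

Fix a positive integer $k$. For $\eta\in V_\C$, let $Th(\eta)$ be the space of
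$Q^\vee$-periodic entire functions with
\begin{equation}
  f(x+\tau b)=\e\bigl(-\tfrac k2\tau(b,b)-(b,kx+\eta)\bigr)f(x)\qquad(b\in M).
\end{equation}
The span of the characters of level $k$ is $\Theta=Th(0)^W$. It consists of the
series
\begin{equation}\label{fourier}
  f(x)=\sum_{\nu\in P}\phi(\nu)\,\e\Bigl(\frac{\tau(\nu,\nu)}{2k}+(\nu,x)\Bigr),
\end{equation}
where $\phi$ is invariant under $W\ltimes kM$. The case $m=n=0$ of the next
statement is Komori's theorem.

\begin{prop}\label{prop:inv}
Let $\omega=k\kappa+h_g=m+n\tau$ with $m,n\in\Z$, and let
$E(x)=\e(n(x,x)/2\kappa)$. Then every $D_\lambda$ preserves
$\mathcal H=E\,\Theta$.
\end{prop}
\begin{proof}
Put $\mathcal T(\eta)=E\,Th(\eta)$. The translation $T_\nu$ maps
$\mathcal T(\eta)$ to $\mathcal T(\eta+(k\kappa-n\tau)\nu)$. This space is
$\mathcal T(\eta-h_g\nu)$, because $(\widehat M,M)\subset\Z$. So
$w\mathcal T(\eta)=\mathcal T(w\cdot\eta)$ for all $w\in\widehat W$. By
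\eqref{dot}, \eqref{cocycle} and Theorem \ref{thm:K}, it suffices to show that
$G_{r_i}(\xi)$ maps $\mathcal T(\eta)$ to $\mathcal T(\rho_g+\xi)$, where
$\eta=\rho_g+\bar r_i\xi$. The quasi-periodicity follows from the proof of Lemma
\ref{lm:mult}. It remains to show that the poles cancel.

Write $\alpha=\bar\alpha_i$, $\gamma=\gamma_i$ and $u=(\xi,\alpha^\vee)$. The
poles are simple and lie on the hyperplanes $\alpha_i(x)=p+q\gamma\tau$ with
$p,q\in\Z$. By \eqref{quasi}, the residue of $c_{\alpha_i}$ there is
$\e(-q\gamma(g_i-u))$ times that of $H_{\alpha_i}(u)$. On this hyperplane
$r_ix=x-p\alpha^\vee-\tau b$ with $b=q\gamma\alpha^\vee\in M$. Using
\eqref{lattices} we find
\begin{gather*}
  E(r_ix)/E(x)=\e(\delta_{i0}\,qn\tau),\qquad
  (b,x)-\tfrac12\tau(b,b)\in-\delta_{i0}\,q\kappa+\Z,\\
  (\alpha^\vee,\eta)=g_i-u-\delta_{i0}h_g .
\end{gather*}
So every $F\in\mathcal T(\eta)$ satisfies there
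\begin{equation}
  F(r_ix)=\e\bigl(q\gamma(g_i-u)+\delta_{i0}\,q(n\tau-\omega)\bigr)F(x)
  =\e\bigl(q\gamma(g_i-u)\bigr)F(x),
\end{equation}
and the two residues cancel.
\end{proof}

For fixed $m,n$ we take $(g,\tau)$ as the parameters, with
$\kappa=(\omega-h_g)/k$. The conditions that $g$ is regular and $\kappa\neq0$
define a connected complex manifold $\mathcal P_\omega$. The matrix of
$D_\lambda$ in the coordinates $\phi$ can be computed by evaluation at finitely
many generic points $x$. So it is holomorphic on $\mathcal P_\omega$, and for
$n=0$ it is meromorphic in all $(g,\tau)$.

For $b\in\widehat M$ we also use the translations (cf.\ \cite{HIK})
\begin{equation}
  (U_bf)(x)=f(x+b),\qquad
  (U'_bf)(x)=\e\bigl(\tfrac k2\tau(b,b)+k(b,x)\bigr)f(x+\tau b).
\end{equation}
They replace $\phi(\nu)$ by $\e((b,\nu))\phi(\nu)$ and by $\phi(\nu-kb)$. Since
$wb-b\in M$ for $w\in W$, they give two actions of the finite group
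$\widehat M/M$ on $\Theta$. By Lemma \ref{lm:mult}, $U_b$ commutes with
$D_\lambda$, and so does $U'_b$ when $\omega=0$.

\begin{defn}
The family $\{D_\lambda\}$ is selfadjoint at a point of $\mathcal P_\omega$ if
there is a positive definite Hermitian form on $\mathcal H$ for which the adjoint
of every $D_\lambda$ is $D_{\lambda^*}$.
\end{defn}

Equivalently, the commuting operators
\begin{equation}\label{hermitian}
  D_{\lambda_i}+D_{\lambda_i^*},\qquad \ii(D_{\lambda_i}-D_{\lambda_i^*})
  \qquad(1\leq i\leq l)
\end{equation}
are diagonalizable on $\mathcal H$ and have real eigenvalues.

\section{Restriction to the Weyl Alcove}\label{sec:alcove}

In this section either the type is simply laced and $\omega\in\{1,\tau\}$, or it
is twisted, different from $A^{(2)}_{2l}$, and $\omega=\tau$. Then $M=Q$,
$\widehat M=P$, $\alpha=\gamma_\alpha\alpha^\vee$, and $\theta^\vee$ is the
highest coroot. We assume
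\begin{equation}\label{range}
  \tau\in\ii\R_{>0},\qquad \kappa=\omega\kappa',\quad g=\omega g',\qquad
  \kappa'>0,\quad g'_i>0,\quad k\kappa'+h_{g'}=1 .
\end{equation}
For $\mu\in P$ put $x_\mu=\rho_g+\kappa\mu$, $\mu_0=k-(\mu,\theta^\vee)$ and
$\mu_i=(\mu,\alpha_i^\vee)$ for $i\neq0$. The set
$P_k=\{\mu\mid\mu_i\geq0\text{ for all }i\}$ represents the orbits of
$W\ltimes kQ$ on $P$, so $|P_k|=\dim\mathcal H$.

We first show that the operators restrict to the points $x_\mu$, $\mu\in P_k$.
In type $A$ this lattice model, its weights and the simplicity of its spectrum
are due to van Diejen and G\"orbe \cite{DG1}, whose triangularity argument we
follow. We then transfer the result to $\mathcal H$.

For $\alpha\in\Phi_+$ consider the linear forms in $g$
\begin{equation}\label{forms}
  (\rho_g,\alpha^\vee)-g_\alpha,\qquad h_g-(\rho_g,\alpha^\vee)-g_\alpha .
\end{equation}
They have nonnegative coefficients. Indeed, the coroots of $\alpha$ and of
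$\gamma_\alpha\delta-\alpha$ are positive, and each contains a simple coroot of
its own length. The first form is zero only for simple $\alpha$, and the second
only for $\alpha=\theta$. In particular $g$ is regular in the range
\eqref{range}. Call $g'$ \emph{irrational} if $1$ and the couplings $g'_\alpha$
of the different root lengths are linearly independent over $\mathbb Q$.

\begin{lm}\label{lm:alcove}
\begin{enumerate}
\item If $\mu,\mu+\nu\in P_k$, then $C_\nu(x_\mu)$ is finite and positive.
\item Let $g'$ be irrational and $\mu,\nu\in P$. Then no $c_\beta$ or $H_\beta(u)$
has a pole at $x_\mu$. Moreover $C_\nu(x_\mu)=0$ if and only if
$\mu_i\geq0>(\mu+\nu)_i$ for some $i$.
\end{enumerate}
\end{lm}
\begin{proof}
For $\beta=\alpha+j\gamma_\alpha\delta$ we have
$\beta(x_\mu)=\gamma_\alpha\omega z$, where
$z=(\rho_{g'},\alpha^\vee)+s\kappa'$ and $s=(\mu,\alpha^\vee)+j$. For real $z$,
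the function $\vartheta_1(\gamma_\alpha\omega z;\gamma_\alpha\tau)/\omega$ is
real and vanishes exactly on $\Z$.

(1) For a factor $c_\beta$ of $C_\nu$ we have
$(x_\mu,\alpha^\vee)/\omega\leq z<(x_{\mu+\nu},\alpha^\vee)/\omega$. By
\eqref{forms}, both bounds lie in $[g'_\alpha,1-g'_\alpha]$, or both lie in its
negative. So $z$ and $z+g'_\alpha$ lie both in $(0,1)$ or both in $(-1,0)$.

(2) Suppose that $z+\varepsilon g'_\alpha=p\in\Z$ with $\varepsilon\in\{0,1\}$.
Since $\kappa'=(1-h_{g'})/k$, this means that $s=pk$ and
$(\rho_g,\alpha^\vee)+\varepsilon g_\alpha=ph_g$ identically in $g$. By
\eqref{forms} this is impossible for $\varepsilon=0$. For $\varepsilon=1$ it
holds exactly when $\alpha=-\bar\alpha_i$ and $j=\mu_i$ for some $i$. This root
occurs in $C_\nu$ if and only if $0\leq\mu_i<\mu_i-(\mu+\nu)_i$.
\end{proof}

Define positive weights and a Hermitian form on $\mathcal H$ by
\begin{equation}\label{discrete}
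  \mathsf w_\mu=J_\mu(x_0)=\frac{C_\mu(x_0)}{C_{-\mu}(x_\mu)},\qquad
  \langle F,F'\rangle=\sum_{\mu\in P_k}\mathsf w_\mu\,
  F(x_\mu)\overline{F'(x_\mu)} .
\end{equation}

\begin{thm}\label{thm:alcove}
At every point of the range \eqref{range}, the family $\{D_\lambda\}$ is
selfadjoint and has a simple joint spectrum on $\mathcal H$. The form
\eqref{discrete} satisfies
$\langle D_\lambda F,F'\rangle=\langle F,D_{\lambda^*}F'\rangle$. For each $\tau$
it is positive definite outside a proper real analytic set of couplings.
\end{thm}
\begin{proof}
Fix $\tau$, and let $\ev:\mathcal H\to\C^{P_k}$ be the evaluation at the points
$x_\mu$. First let $g'$ be irrational. Proposition \ref{prop:transpose} gives
\begin{equation}
  A^\lambda_\nu(x_\mu)\,C_{-\nu}(x_{\mu+\nu})
  =C_\nu(x_\mu)\,A^{\lambda^*}_{-\nu}(x_{\mu+\nu}).
\end{equation}
If $\mu\in P_k$ and $\mu+\nu\notin P_k$, then $A^\lambda_\nu(x_\mu)=0$ by Lemma
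\ref{lm:alcove}. So $\ev\circ D_\lambda=\mathsf D_\lambda\circ\ev$, where
$\mathsf D_\lambda$ is the real matrix with entries
$\mathsf D_\lambda(\mu,\mu')=A^\lambda_{\mu'-\mu}(x_\mu)$. The same identity and
\eqref{J} show that $\mathsf D_{\lambda^*}$ is the adjoint of $\mathsf D_\lambda$
for the weights $\mathsf w_\mu$. This proves the identity for the form
\eqref{discrete}, and it extends to all $g'$ by continuity.

The determinant of $\ev$ is real analytic on $\{h_{g'}<1\}$. We show that it is
nonzero at $g'=0$. There $x_\mu=\omega\mu/k$, and $F=Ef\in\mathcal H$ is
invariant under $W\ltimes\omega Q$. So $\ev F=0$ implies that $F$ vanishes on
$\omega P/k$. By \eqref{fourier},
\begin{equation}
  F(\omega\mu/k)=
  \begin{cases}
  \sum_\nu\phi(\nu)\,\e\bigl(\tau(\nu,\nu)/2k\bigr)\,\e\bigl((\nu,\mu)/k\bigr),
    &\omega=1;\\[1mm]
  \sum_\nu\phi(\nu)\,\e\bigl(\tau(\nu+\mu,\nu+\mu)/2k\bigr),&\omega=\tau.
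  \end{cases}
\end{equation}
The first expression is the Fourier transform on $P/kQ$ of the product of $\phi$
with a positive function. The second is the value at $-\mu$ of the convolution
of $\phi$ with a periodized Gaussian, whose Fourier transform is positive by
Poisson summation. In both cases $\phi=0$. This proves the last assertion.

Now let $g'$ be any point of the range. Approximate it by irrational points at
which $\ev$ is bijective. At those points the $\mathsf D_\lambda$ commute, are
normal, and have the eigenvalues of $D_\lambda$, which stay bounded. The weights
have positive limits. So the $\mathsf D_{\lambda_i}$, and with them all
$\mathsf D_\lambda$, converge along a subsequence. The limit matrices commute and
satisfy the same adjointness relations. Every linear combination of them has the
characteristic polynomial of the corresponding operator on $\mathcal H$.

Let $\psi$ lie in a joint eigenspace of the limit matrices, with $\psi(0)=0$.
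Then $\sum_\mu\mathsf D_\lambda(0,\mu)\psi(\mu)=0$ for all $\lambda\in P_k$. By
Theorem \ref{thm:K} this system is triangular with respect to $\ell(T_\lambda)$,
and its diagonal entries are $C_\lambda(x_0)>0$. So $\psi=0$, and the joint
eigenspaces are lines. As the matrices are normal, some linear combination of
them has distinct eigenvalues. The same combination then has distinct eigenvalues
on $\mathcal H$, and its eigenbasis diagonalizes all $D_\lambda$. Finally, the
operators \eqref{hermitian} have the characteristic polynomials of selfadjoint
matrices, so their eigenvalues are real.
\end{proof}

\section{Integration over Shifted Real Tori}\label{sec:tori}

We now take $\omega=m\in\{1,2\}$, real $g$ and imaginary $\tau$. If $m=2$ we
assume that $k=2k'$ is even. The strategy is to integrate over $\tau v+V$ for a
half period $\tau v$, as one does for the Lam\'e polynomials in rank one. This
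space avoids many of the poles, and there is room on it for a positive weight
which concentrates as $\kappa\to0$. The resulting form is invariant only up to
exponentially small errors. Since the operators are meromorphic in $\kappa$, this
is enough.

For $v\in\frac12\widehat M$ let
$\Phi_v=\{\alpha\in\bar\Delta\mid(\alpha,v)\in\gamma_\alpha\Z\}$. We use the
following data, with Bourbaki's numbering of $\Phi$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|c|}
\hline
type & $m$ & $2v$ & $\Phi_v$ & $\Phi'$\\
\hline\hline
$B_l^{(1)}$, $A^{(2)}_{2l-1}$, $A^{(2)}_{2l}$ & $1$ & $\lambda_l$ & $D_l$ & $\emptyset$\\
$C_l^{(1)}$, $D^{(2)}_{l+1}$ & $1,2$ & $\lambda_l$ & $A_{l-1}$ & $\emptyset$\\
$F_4^{(1)}$; $E_6^{(2)}$ & $1$ & $\theta^\vee$ & $A_1\times C_3$; $A_1\times B_3$ & $\emptyset$\\
$G_2^{(1)}$, $D_4^{(3)}$ & $1$ & $\theta^\vee$ & $A_1\times A_1$ & $\emptyset$\\
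$A^{(1)}_{2j-1}$ & $2$ & $\lambda_j$ & $A_{j-1}\times A_{j-1}$ & $\Phi_v$\\
$D^{(1)}_{2j}$ & $2$ & $\lambda_j$ & $D_j\times D_j$ & $\emptyset$\\
$D^{(1)}_{2j+1}$ & $2$ & $\lambda_j$ & $D_j\times D_{j+1}$ & $D_{j+1}$\\
$E_7^{(1)}$; $E_8^{(1)}$ & $2$ & $\lambda_2$; $\lambda_1$ & $A_7$; $D_8$ & $\emptyset$\\
\hline
\end{tabular}
\end{center}
Here $A_0=D_1=\emptyset$ and $D_2=A_1\times A_1$. Put
$\Phi''=\Phi_v\setminus\Phi'$ and $V''=(\Phi')^\perp$. In all cases $v\in V''$.

Choose couplings $g^0_i>0$ with $h_{g^0}=m$ such that
$t_\alpha=\gamma_\alpha g^0_\alpha$ satisfies
\begin{equation}\label{room}
  t_\alpha<1/h''\quad
  \text{if $\alpha$ lies in a component of $\Phi''$ with Coxeter number $h''$}.
\end{equation}
This is an open condition, and it can be met. In the first two rows $\Phi_v$ has
only one root length, whose coupling we take small. In the next two rows we take
all $t_\alpha$ equal; their value is $\frac19$ and $\frac14$, while $h''\leq6$
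and $h''=2$ respectively. In the simply laced rows $t_\alpha=2/h$ and $h''<h/2$.
We move along the line
\begin{equation}\label{line}
  g=(1-k\kappa/m)\,g^0,
\end{equation}
on which $\omega=m$, and $g$ is regular for small $\kappa\neq0$.

Each component of $\Phi'$ has Coxeter number $h/2$, and $k'\kappa+(h/2)g=1$. So
Lemma \ref{lm:alcove} applies to it at level $k'$. Let $Q'$, $P'$ and $\rho'_g$
be the root lattice, the weight lattice and the weighted Weyl vector of $\Phi'$.
Let $P'_{k'}\subset P'$ be the product of the sets $P_{k'}$ of its components,
and $\mathsf w'_\mu$ the product of their weights \eqref{discrete}. If
$\Phi'=\emptyset$, then $P'_{k'}=\{0\}$, $\rho'_g=0$ and $\mathsf w'_0=1$.

\begin{lm}\label{lm:inj}
If $\operatorname{Im}\tau$ is large, no nonzero $f\in\Theta$ vanishes on all the
spaces $\tau b+(m/k)\mu+V''_\C$ with $b\in\widehat M$ and $\mu\in P'_{k'}$.
\end{lm}
\begin{proof}
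We may assume $\Phi'\neq\emptyset$, so that $\widehat M=P$ and $m/k=1/k'$. If $f$
vanishes on these spaces, then each $U'_bf$ vanishes on $P'/k'+V''$, by its
invariance under $W(\Phi')\ltimes Q'$. Two weights define the same character of
this group exactly when they are congruent modulo $k'Q'$. Hence, for all
$b,\nu_0\in P$,
\begin{equation}\label{coset}
  \sum_{\nu\in\nu_0+k'Q'}\phi(\nu-kb)\,
  \e\Bigl(\tau\frac{(\nu,\nu)-(\nu_0,\nu_0)}{2k}\Bigr)=0 .
\end{equation}
Suppose that $|(\nu_0,\alpha)|\leq k'$ for all $\alpha\in\Phi'$. Then the
shortest vectors of the coset are the $W(\Phi')$-conjugates of $\nu_0$. As
$\tau\to\ii\infty$, the linear form \eqref{coset} therefore tends to a positive
multiple of $\phi(\nu_0-kb)$. If every orbit of $W\ltimes kP$ on $P$ contains
such a $\nu_0$, then finitely many of these forms converge to a basis of the dual
of the space of all $\phi$, and the lemma follows.

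In type $A_{2j-1}$, view the coordinates of a weight as $2j$ points of $\R/k\Z$.
List their lifts as a nonincreasing sequence with $z_{i+2j}=z_i-k$. The numbers
$s_i=z_i-z_{i+j}$ satisfy $s_i+s_{i+j}=k$, so $s_i\geq k'\geq s_{i+1}$ for some
$i$. The blocks $z_{i+1},\dots,z_{i+j}$ and $z_{i+j+1},\dots,z_{i+2j}$ have
diameters at most $s_{i+1}\leq k'$ and $s_{i+j}\leq k'$. They give $\nu_0$.

In type $D_{2j+1}$, either $j+1$ of the coordinates lie within $k/4$ of $k\Z$, or
$j+1$ of them lie within $k/4$ of $k/2+k\Z$. A translation by $kP$ moves them
into $[-k/4,k/4]$, and a permutation makes them the coordinates of $D_{j+1}$.
\end{proof}

\begin{prop}\label{prop:tori}
Let $g^0$ be as above, and let $\tau\in\ii\R_{>0}$ be as in Lemma \ref{lm:inj}.
Then the family is selfadjoint on the line \eqref{line} for all sufficiently
small $\kappa>0$.
\end{prop}
\begin{proof}
In Steps 1--4, $\kappa$ tends to $0$ through the values $1/(N+\sqrt2)$,
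$N\in\Z_{>0}$. In the simply laced rows $g$ is then irrational. The letters
$\epsilon$ and $L$ denote positive constants independent of $\kappa$.

\emph{Step 1: reality.}
Let $\vartheta_\alpha(z)$ be $\vartheta_1(z;\gamma_\alpha\tau)$ for
$\alpha\in\Phi_v$ and $\vartheta_4(z;\gamma_\alpha\tau)$ for the other
$\alpha\in\bar\Delta$. Let $x=\tau v'+y$ with $v'\in v+\widehat M$ and $y\in V$.
By \eqref{quasi} and \eqref{half},
\begin{equation}
  c_\beta(x)=\e\bigl(-g_\beta(\bar\beta,v')\bigr)\,
  \frac{\vartheta_{\bar\beta}(\beta(y)+\gamma_\beta g_\beta)}
       {\vartheta_{\bar\beta}(\beta(y))}.
\end{equation}
Let $\tilde J_\nu(y)$ be the expression \eqref{J} formed with the real quotients
on the right. By \eqref{rootsum}, $J_\nu(x)=\e(-2h_g(\nu,v'))\tilde J_\nu(y)$.
On the other hand $\bar x=x-2\tau v'$, so Lemma \ref{lm:mult} gives
\begin{equation*}
  \overline{A^{\lambda^*}_{-\nu}(x)}=A^{\lambda^*}_{-\nu}(\bar x)
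  =\e\bigl(-2h_g(\nu,v')\bigr)A^{\lambda^*}_{-\nu}(x).
\end{equation*}
Proposition \ref{prop:transpose} becomes
\begin{equation}\label{realtranspose}
  A^\lambda_\nu(x)=\tilde J_\nu(y)\,
  \overline{A^{\lambda^*}_{-\nu}(x+\kappa\nu)} .
\end{equation}

\emph{Step 2: weights in one variable.}
Let $\alpha\in\bar\Delta_+\setminus\Phi'$, $\gamma=\gamma_\alpha$ and
$o=o_\alpha$. The roots with gradient $\pm\alpha$ contribute to $\tilde J_\nu(y)$
the factor $w_\alpha((\alpha,y+\kappa\nu))/w_\alpha((\alpha,y))$, provided that
\begin{equation}\label{recursion}
  \frac{w_\alpha(z+\gamma\kappa)}{w_\alpha(z)}=\Psi_\alpha(z):=
  \frac{\vartheta_\alpha(z+o\kappa+\gamma g_\alpha)\,
        \vartheta_\alpha(z+(\gamma-o)\kappa)}
       {\vartheta_\alpha(z+o\kappa)\,
        \vartheta_\alpha(z+(\gamma-o)\kappa-\gamma g_\alpha)} .
\end{equation}
Let $S_\alpha$ be a primitive of
$\log\bigl(\vartheta_\alpha(z+t_\alpha)/\vartheta_\alpha(z-t_\alpha)\bigr)$, so
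that $\log\Psi_\alpha=S_\alpha'+O(\kappa)$. We construct positive measurable
solutions of \eqref{recursion} with
\begin{equation}\label{asymp}
  \log w_\alpha=S_\alpha/(\gamma\kappa)+O(1).
\end{equation}

For $\alpha\in\Phi''$ we need this only on a compact subinterval of
$(t_\alpha,1-t_\alpha)$. Put $\log w_\alpha=S_\alpha/(\gamma\kappa)$ on one
half-open interval of length $\gamma\kappa$ and continue by \eqref{recursion}.
Each of the $O(1/\kappa)$ steps adds an error $O(\kappa)$.

For $\alpha\notin\Phi_v$ we need a solution of period $1$ on $\R$. The functions
$\log\Psi_\alpha$ and $S'_\alpha$ are sums of differences of translates of
$\log\vartheta_\alpha$. So they are periodic with mean zero, and holomorphic in a
fixed strip. The Fourier coefficients $\psi_p$ of $\log\Psi_\alpha$ are
$O(e^{-\epsilon|p|})$, and differ from those of $S_\alpha'$ by
$O(\kappa e^{-\epsilon|p|})$. Put
\begin{equation}
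  \log w_\alpha(z)=\sum_{p\neq0}\frac{\psi_p\,\e(pz)}{\e(p\gamma\kappa)-1}.
\end{equation}
We have $|p\gamma\kappa-q|=\kappa|p\gamma-qN-q\sqrt2|$ for $q\in\Z$, and
$\sqrt2$ is badly approximable. So the denominators have modulus at least
$\epsilon\kappa/|p|$. The series converges, and the terms with
$|p|>\kappa^{-1/2}$ contribute $o(1)$. For the others
$(\e(p\gamma\kappa)-1)^{-1}=(2\pi\ii p\gamma\kappa)^{-1}+O(1)$. This proves
\eqref{asymp}.

\emph{Step 3: the domain of integration.}
Define
\begin{gather}
  K_0=\{y\in V''\mid t_\alpha\leq(\alpha,y)\leq1-t_\alpha
  \text{ for }\alpha\in\Phi''_+\},\\
  S(y)=\sum_{\alpha\in\bar\Delta_+\setminus\Phi'}
  \gamma_\alpha^{-1}S_\alpha\bigl((\alpha,\rho'_{g^0}+y)\bigr).
\end{gather}
By \eqref{room}, a point where each simple root of $\Phi''$ takes its value
$1/h''$ is interior to $K_0$. The lattice $\Gamma=Q^\vee\cap\Phi_v^\perp$
preserves $K_0$ and $S$, the quotient $K_0/\Gamma$ is compact, and $S$ is
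continuous on it. We choose the constants of integration so that $\max S=0$.

For $\alpha\in\Phi''_+$, the derivative $S_\alpha'$ tends to $+\infty$ at
$t_\alpha$ and to $-\infty$ at $1-t_\alpha$. So $S$ strictly increases when we
leave a boundary point towards an interior point, and $S<0$ on $\partial K_0$.
Moving the facets slightly inwards, we obtain a $\Gamma$-invariant polyhedron $K$
such that $S\leq-\epsilon$ near $\partial K$, while $S(y_*)=0$ at an interior
point $y_*$.

\emph{Step 4: an almost invariant form.}
Let $v'$ run over representatives of $(v+\widehat M)/M$, and write
$y_\mu=\rho'_g+\kappa\mu+y$. On $\Theta$ define
\begin{equation}
  B(f,f')=\sum_{v'}\sum_{\mu\in P'_{k'}}\mathsf w'_\mu\int_{K/\Gamma}
  f(\tau v'+y_\mu)\,\overline{f'(\tau v'+y_\mu)}
  \prod_{\alpha\in\bar\Delta_+\setminus\Phi'}w_\alpha\bigl((\alpha,y_\mu)\bigr)\,dy .
\end{equation}
By \eqref{asymp} the product equals $e^{S(y)/\kappa+O(1)}$. The weights
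$\mathsf w'_\mu$ are positive and meromorphic in $\kappa$, so they lie between
$\kappa^L$ and $\kappa^{-L}$. For $y$ near $K$, the coefficients of a fixed
$D_\lambda$ are $O(\kappa^{-L})$. Indeed, each of their denominators is either
bounded below, or is a nonzero analytic function of $\kappa$ alone. We claim
that, for a fixed norm on $\Theta$,
\begin{equation}\label{almost}
  |B(D_\lambda f,f')-B(f,D_{\lambda^*}f')|\leq e^{-\epsilon/\kappa}\|f\|\|f'\|,
  \qquad B(f,f)\geq\kappa^L\|f\|^2 .
\end{equation}

Write $\nu=\nu'+\nu''$ with $\nu'\in P'$ and $\nu''\in V''$, and apply
\eqref{realtranspose} to the term of $B(D_\lambda f,f')$ with indices $\nu$ and
$\mu$. If $\mu+\nu'\notin P'_{k'}$, the term vanishes by Lemma \ref{lm:alcove}.
Otherwise $\tilde J_\nu$ is the ratio of the total weight at
$(\mu+\nu',y+\kappa\nu'')$ to that at $(\mu,y)$. Shifting the variables, we
obtain the terms of $B(f,D_{\lambda^*}f')$ with $K$ replaced by $K+\kappa\nu''$.
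The two domains differ only near $\partial K$. This gives the first estimate.

For the second, restrict the integrals to $|y-y_*|\leq\kappa$, where
$S/\kappa=O(1)$. We get $B\geq\kappa^LB_0$, with
\begin{equation}
  B_0(f,f)=\sum_{v',\mu}\int_{u\in V'',\,|u|\leq1}
  \bigl|f(\tau v'+\rho'_g+\kappa\mu+y_*+\kappa u)\bigr|^2du .
\end{equation}
The Gram matrix of $B_0$ is real analytic in $\kappa\in\R$. At $\kappa=m/k$ we
have $g=0$, and the matrix is positive definite by Lemma \ref{lm:inj}. So its
determinant vanishes at most to finite order at $\kappa=0$. Its entries are
bounded, and \eqref{almost} follows.

\emph{Step 5: conclusion.}
Let $X$ be one of the operators \eqref{hermitian}. Along \eqref{line} it is a
matrix over the algebraically closed field of convergent Puiseux series in
$\kappa$. Let $Xf=zf$ over this field, with $f\neq0$. By \eqref{almost},
$\operatorname{Im}z$ decays faster than every power of $\kappa$ along our
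sequence. So the series $z$ has real coefficients. If $f=(X-z)f'$ for some $f'$,
then
\begin{equation}
  B(f,f)=B\bigl((X-z)f',f\bigr)-B\bigl(f',(X-z)f\bigr)
\end{equation}
decays faster than every power, contrary to the second estimate in
\eqref{almost}. Hence $X$ is diagonalizable over this field, with real
eigenvalues. The same holds after specialization to any small $\kappa>0$.
\end{proof}

\section{Selfadjointness and Diagonalization}

For $m\in\Z$, a point of $\mathcal P_m$ is called \emph{real} if $g$ is real and
$\tau$ is imaginary.

\begin{defn}
The value $\omega=m$ is good if the family is selfadjoint on a nonempty open
subset of the real points of $\mathcal P_m$, and is simultaneously diagonalizable
on $\Theta$ outside a proper analytic subset of $\mathcal P_m$.
\end{defn}

\begin{lm}\label{lm:generic}
Let $\mathcal U$ be the set of real points of $\mathcal P_m$ at which the family
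is selfadjoint. If $\mathcal U$ is not a Lebesgue null set, then $m$ is good.
\end{lm}
\begin{proof}
A nonzero holomorphic function on $\mathcal P_m$ vanishes only on a null set of
real points. For $X$ in \eqref{hermitian}, let $p_X$ be the monic square-free
part of its characteristic polynomial over the field of meromorphic functions.
Its coefficients are locally bounded, hence holomorphic. Let $Z$ be the zero set
of the product of the discriminants of the $p_X$. Outside $Z$, the roots of $p_X$
are simple and are the eigenvalues of $X$.

On $\mathcal U\setminus Z$ we have $p_X(X)=0$, and each coefficient $c$ of $p_X$
satisfies $c(g,\tau)=\overline{c(\bar g,-\bar\tau)}$. Both are holomorphic
identities, so they hold everywhere. Thus $X$ is diagonalizable outside $Z$, and
$p_X$ is real at all real points. At a point of $\mathcal U\setminus Z$ its roots
are real and simple, so they stay real at the nearby real points.
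\end{proof}

For each root length, add the integers $a_i^\vee/\gamma_i$ over the simple roots
$\alpha_i$, $0\leq i\leq l$, of that length. Let $d$ be the greatest common
divisor of $k$ and these sums:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|}
\hline
type & sums & $d$\\
\hline\hline
simply laced & $h$ & $\gcd(k,h)$\\
$B_l^{(1)}$, $A^{(2)}_{2l-1}$ & $2l-2,\ 1$ & $1$\\
$A^{(2)}_{2l}$ & $1,\ 2l-2,\ 1$ & $1$\\
$G_2^{(1)}$, $D_4^{(3)}$ & $3,\ 1$ & $1$\\
$C_l^{(1)}$, $D^{(2)}_{l+1}$ & $2,\ l-1$ & $\gcd(k,2,l-1)$\\
$F_4^{(1)}$, $E_6^{(2)}$ & $6,\ 3$ & $\gcd(k,3)$\\
\hline
\end{tabular}
\end{center}

\begin{lm}\label{lm:shift}
If $m\equiv m'\pmod d$, there is a real translation of $(\kappa,g)$ which takes
$\omega=m$ to $\omega=m'$ and replaces $D_\lambda$ on $\Theta$ by
$\pm D_\lambda U_\lambda^q$. Here $q$ is a fixed integer, and the sign is the same
for $\lambda$ and $\lambda^*$. In particular $m$ is good if and only if $m'$ is.
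\end{lm}
\begin{proof}
Add $1/\gamma_\beta$ to $g_\beta$ for the roots of one length. This adds the
corresponding sum to $\omega$. By \eqref{lattices} it changes each
$\gamma_\alpha(\rho_g,\alpha^\vee)$ by an integer. So $R_\beta(-\rho_g)$ changes
sign for the roots of that length and is unchanged for the others. The sets
$\Delta_{T_\lambda}$ and $\Delta_{T_{\lambda^*}}$ contain equally many roots of
each length.

In type $A^{(2)}_{2l}$ these moves suffice. In the other types all $j_\beta$ are
integers, and we may also add $1$ to $\kappa$. This adds $k$ to $\omega$ and
leaves the $A^\lambda_\nu$ unchanged. Since $\nu\in\lambda+M$, it multiplies
$D_\lambda$ by $U_\lambda$.

The $U_\lambda$ have finite order, commute with the family and with each other,
and satisfy $U_{\lambda^*}=U_\lambda^{-1}$. So both moves preserve
diagonalizability and selfadjointness.
\end{proof}

We can now state the main theorem.

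\begin{thm}\label{thm:main}
Consider any affine root system and any level $k\geq1$, and let
$\omega=k\kappa+h_g$.
\begin{enumerate}
\item For every $\omega\in\Z+\tau\Z$ the operators $D_\lambda$ preserve
$\mathcal H$. For $\omega\in\Z$ this is the span $\Theta$ of the characters of
level $k$.
\item The value $\omega=1$ is good. In the simply laced types with
$\omega\in\{1,\tau\}$, and in the twisted types other than $A^{(2)}_{2l}$ with
$\omega=\tau$, the family is selfadjoint with a simple joint spectrum on the
whole range \eqref{range}.
\item Komori's value $\omega=0$ is good if $d=1$, and also if $d=2$ and the type
is not $E_6^{(1)}$. In the simply laced types with $d=1$, all joint eigenspaces
have dimension $|P/Q|$ for generic parameters.
\item Let $\omega=0$. Let the type be $A^{(1)}_l$ with $d\geq3$, or $E_6^{(1)}$
with $3\mid k$. Then, for every $\tau\in\ii\R_{>0}$, the family is selfadjoint at
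most for a discrete set of steps $\kappa\in\R\cup\ii\R$.
\end{enumerate}
In particular, in type $A^{(1)}_l$ the value $\omega=0$ is good if and only if
$\gcd(k,l+1)\leq2$.
\end{thm}
\begin{proof}
Part (1) is Proposition \ref{prop:inv}.

Proposition \ref{prop:tori} provides an interval of steps for each $(g^0,\tau)$
in an open set. By Fubini's theorem and Lemma \ref{lm:generic}, every value $m$
in the table of section \ref{sec:tori} is good, with $k$ even if $m=2$. In the
simply laced types $m=1$ is good by Theorem \ref{thm:alcove} and Lemma
\ref{lm:generic}. This proves (2).

If $d=2$, then $k$ is even, and the type is $E_6^{(1)}$ or occurs in that table
with $m=2$. So the first assertion of (3) follows from Lemma \ref{lm:shift}.

Let the type be simply laced with $d=1$. By Theorem \ref{thm:alcove}, the joint
spectrum for $\omega=1$ is simple outside the zero set of a discriminant.
Consider a joint eigenspace at the corresponding point with $\omega=0$. It is
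stable under all $U_b$ and $U'_b$. By Lemma \ref{lm:shift}, each character of
$P/Q$ occurs in it at most once under the action $U$. Moreover
$U_bU'_{b'}=\e(k(b,b'))U'_{b'}U_b$. Every prime factor of $|P/Q|$ divides $h$, so
$k$ is prime to $|P/Q|$. Hence the $U'_{b'}$ permute the characters transitively,
and each occurs exactly once. This proves (3).

For (4), let $\lambda=\Lambda_1$, which is minuscule, and $b=(h/d)\lambda$. The
hypothesis gives $2b\notin Q$. We have $g=-k\kappa/h$ and
$D_\lambda=\sum_{\nu\in W\lambda}C_\nu T_\nu$, so the matrix of $D_\lambda$ on
$\Theta$ is an entire function of $\kappa$. Let $Z=U'_b$ in the case of real
steps and $Z=U_b$ in the case of imaginary steps. Then $Z$ has finite order and
commutes with $D_\lambda$, and $Z^2\neq1$ by \eqref{fourier}.

Suppose that the family is selfadjoint at $\kappa$. Using a common eigenbasis of
$D_\lambda$ and $Z$, and then conjugating by $f(x)\mapsto f(-x)$, we get
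\begin{equation}
  \overline{\tr(D_\lambda Z)}=\tr(D_{\lambda^*}Z^{-1})=\tr(D_\lambda Z).
\end{equation}
Consider the antilinear involution of $\Theta$ given by
$f(x)\mapsto\overline{f(\bar x)}$ for real $\kappa$, and by
$f(x)\mapsto\overline{f(-\bar x)}$ for imaginary $\kappa$. It commutes with
$D_\lambda$ and conjugates $Z$ to $Z^{-1}$. So also
$\overline{\tr(D_\lambda Z)}=\tr(D_\lambda Z^{-1})$. Hence $\kappa$ is a zero of
the entire function
\begin{equation}
  \chi(\kappa)=\tr\bigl(D_\lambda(Z^{-1}-Z)\bigr).
\end{equation}

It remains to show that $\chi$ is not identically zero. At $\kappa=h/d$ the
coupling $g=-k/d$ is an integer, so $D_\lambda=\pm|W\lambda|\,U_b$. At
$\kappa=h\tau/d$ we have $g=-k\tau/d$. By \eqref{quasi} and \eqref{rootsum},
$C_\nu(x)=c\,\e((kh/d)(\nu,x))$ with a constant $c\neq0$ independent of
$\nu\in W\lambda$. So $D_\lambda$ is a nonzero multiple of $U'_b$. At the point
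that corresponds to $Z$, the value of $\chi$ is therefore a nonzero multiple of
$\tr(1-Z^2)$. This trace is nonzero, since $Z^2\neq1$ has finite order.
\end{proof}

\section{Concluding Remarks}

Komori's selfadjointness problem has a negative answer in general, already for
$A_2^{(1)}$ at level $3$. In type $A^{(1)}_l$ we have determined exactly the
levels at which selfadjointness holds on an open set. Replacing the condition
$\omega=0$ by $\omega=1$ keeps the same space of characters and gives a positive
answer for all types and levels.

Some questions remain open. For $\omega=0$ we have not decided generic
diagonalizability when $d\geq3$, or in type $E_6^{(1)}$ with $d=2$. These cases
occur only in the simply laced types and in $F_4^{(1)}$ and $E_6^{(2)}$. By
Theorem \ref{thm:main}(4), a proof in type $A^{(1)}_l$ cannot rest on
selfadjointness on an open set. We also do not know whether the explicit form
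\eqref{discrete} is positive definite at every point of \eqref{range}, although
some invariant inner product exists at each of these points.

\appendix
\section{Jacobi Theta Functions}

We use
\begin{equation}
  \vartheta_1(z;\tau)=-\ii\sum_{n\in\Z}(-1)^n
  \e\bigl(\tfrac\tau2(n+\tfrac12)^2+(n+\tfrac12)z\bigr),\quad
  \vartheta_4(z;\tau)=\sum_{n\in\Z}(-1)^n\e\bigl(\tfrac\tau2n^2+nz\bigr).
\end{equation}
The function $\vartheta_1$ is odd and has simple zeros exactly on $\Z+\tau\Z$.
The function $\vartheta_4$ is even and has period $1$. For $p,q\in\Z$,
\begin{gather}
  \vartheta_1(z+p+q\tau)=(-1)^{p+q}\,\e(-qz-q^2\tau/2)\,\vartheta_1(z),
  \label{quasi}\\
  \vartheta_1(z+\tau/2)=\ii\,\e(-z/2-\tau/8)\,\vartheta_4(z).\label{half}
\end{gather}
If $\tau$ is imaginary, both functions commute with complex conjugation. In that
case $\vartheta_4$ is positive on $\R$, and $\vartheta_1(z)$ and
$\vartheta_1(\tau z)/\tau$ are positive for $0<z<1$.

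\end{document}
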